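\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\grad}{\nabla}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title{A short proof of the discrete $p$-Hardy--Rellich--Birman inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hardy inequality, Rellich inequality, Birman inequality, rearrangement}

\begin{abstract}
We give a short proof of the sharp discrete $p$-Birman inequality of \v{S}tampach and Waclawek, for every order $\ell\geq1$ and every $p>1$. A sequence is the sum of its $\ell$-th differences over the lattice points of a simplex. Once the differences are sorted by size, this sum is bounded by an integral over the simplex, and Minkowski's inequality gives the result for all orders at once. No inequality of Hardy or Copson type is used. The optimality of the constant is checked directly on the integers.
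\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Let $p>1$. The classical inequality of Hardy and Landau states that
\begin{equation}\label{eq:hardy}
  \sum_{n=1}^{\infty}|u_n-u_{n-1}|^p
  \ge\Bigl(1-\frac1p\Bigr)^{p}\sum_{n=1}^{\infty}\frac{|u_n|^p}{n^p}
\end{equation}
for finitely supported sequences with $u_0=0$; its history is told in \cite{KMP}. Its analogues for derivatives of order $\ell=2$ and $\ell\ge3$ are named after Rellich and Birman, who studied them in the continuous setting. The sharp discrete inequality of arbitrary order, Theorem~\ref{thm:birman} below, was proved by Huang and Ye \cite{HY} for $p=2$ and by \v{S}tampach and Waclawek \cite{SW1} for all $p>1$.

The proof in \cite{SW1} has several stages. A pointwise estimate of Frank and Seiringer yields an abstract weighted Hardy inequality. A ratio of Gamma functions is inserted into it, and a convexity computation turns the result into a Copson inequality with a negative exponent. This is then iterated, starting from \eqref{eq:hardy}. Optimality is obtained by passing to the continuous inequality and constructing test functions there. The later papers \cite{SW2}, on optimal weights, and \cite{Das}, on power weights, also iterate weighted first-order inequalities.

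An older route is available too. The inequality of Theorem~\ref{thm:birman} follows from Knopp's bound for Ces\`aro means of order $\ell$ \cite{Knopp}; see Section~\ref{subsec:weights}. A link between the two subjects was noted for $p=2$ in \cite{DM}. Hardy's proof \cite{Hardy} of Knopp's bound writes the Ces\`aro matrix, by means of Beta integrals, as an average of Euler matrices. It bounds these by H\"older's inequality and two binomial summations, and ends with Minkowski's inequality.

Our proof keeps the last step of Hardy's argument and replaces the others by two comparisons of a sum with an integral. It needs no auxiliary weighted inequality, special function, or binomial identity. For $\ell=1$ it is essentially Lef\`evre's proof \cite{Lef} of \eqref{eq:hardy}, and its tools are older still. Combining dilations with Minkowski's inequality is Ingham's way of proving the continuous Hardy inequality, and the passage from sequences to decreasing step functions is classical; see \cite{KMP} and \cite[Chap.~IX]{HLP}. What we add is the observation that packing unit cubes into a simplex extends this argument to every order with no loss in the constant.

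\subsection{Organization of the paper}

The whole proof of Theorem~\ref{thm:birman} is contained in Section~\ref{subsec:birman} (the inequality) and Section~\ref{subsec:opt} (the constant). Sections~\ref{subsec:copson} and~\ref{subsec:opt_copson} are a supplement on the Copson inequality of \cite{SW1} and may be skipped. Section~\ref{subsec:weights} comments on larger weights.

\subsection{Notation}

Let $C_0(\N_0)$ be the space of finitely supported complex sequences indexed by $\N_0=\{0,1,\dots\}$, and let $\|\cdot\|_p$ be the $\ell^p$-norm. As in \cite{SW1}, we write
\[
  \grad u_n:=u_n-u_{n-1}\quad\text{and}\quad \ddiv u_n:=u_{n+1}-u_n,
\]
so that $\ddiv^\ell u_k=\grad^\ell u_{k+\ell}$ for $k\ge0$. Further, $(a)_\ell:=a(a+1)\cdots(a+\ell-1)$.

\subsection{Main results}

We prove the main theorem of \cite{SW1} in full.

\begin{thm}[discrete $p$-Birman inequality]\label{thm:birman}
Let $\ell\in\N$ and $p>1$. If $u\in C_0(\N_0)$ and $u_0=\dots=u_{\ell-1}=0$, then
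\begin{equation}\label{eq:birman}
  \sum_{n=\ell}^{\infty}|\grad^\ell u_n|^p
  \ge B_p^{(\ell)}\sum_{n=\ell}^{\infty}\frac{|u_n|^p}{n^{\ell p}},
  \qquad B_p^{(\ell)}:=\Bigl(1-\frac1p\Bigr)_{\!\ell}^{p}.
\end{equation}
No larger constant can replace $B_p^{(\ell)}$.
\end{thm}

The weighted inequality on which \cite{SW1} relies plays no part in our proof of Theorem~\ref{thm:birman}. Since it is the second result of that paper, we give a short proof of it as well.

\begin{thm}[weighted $p$-Hardy inequality]\label{thm:copson}
Let $p>1$ and $\alpha<0$. If $u\in C_0(\N_0)$ and $u_0=0$, then
\begin{equation}\label{eq:copson}
  \sum_{n=1}^{\infty}n^\alpha|\grad u_n|^p
  \ge C_p(\alpha)\sum_{n=1}^{\infty}(n+1)^{\alpha-p}|u_n|^p,
  \qquad C_p(\alpha):=\Bigl(\frac{p-\alpha-1}{p}\Bigr)^{p}.
\end{equation}
No larger constant can replace $C_p(\alpha)$.
\end{thm}

\section{Proofs of the inequalities}

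\subsection{Proof of the \texorpdfstring{$p$}{p}-Birman inequality}\label{subsec:birman}

Consider the simplex
\[
  T:=\{t\in\R^\ell : 0<t_1<\dots<t_\ell<1\}.
\]
We shall use Minkowski's integral inequality, which states that
$\|\int_T F(t)\dd t\|_p\le\int_T\|F(t)\|_p\dd t$ for any sequence $F=(F_n)$ of non-negative measurable functions on $T$.

\begin{proof}[Proof of inequality \eqref{eq:birman}]
Put $v:=\ddiv^\ell u\in C_0(\N_0)$, so that the left-hand side of \eqref{eq:birman} is $\|v\|_p^p$. Let $v_0^*\ge v_1^*\ge\cdots$ be the numbers $|v_k|$ in non-increasing order, and set $f(x):=v^*_{\lfloor x\rfloor}$ for $x\ge0$.

Since $\ddiv^j u_0=0$ for $0\le j<\ell$, telescoping $\ell$ times gives
\[
  u_n=\sum_{0\le k_1<\dots<k_\ell<n}v_{k_1},\qquad n\ge\ell.
\]
The number of times $v_k$ occurs in this sum is non-increasing in $k$, because a larger $k_1$ leaves less room for the other indices. Hence the corresponding sum of moduli does not decrease when larger values are moved to smaller indices, and we get
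\begin{equation}\label{eq:cubes}
  |u_n|\le\sum_{0\le k_1<\dots<k_\ell<n}v^*_{k_1}
  \le\int_{nT}f(x_1)\dd x
  =n^\ell\int_T f(nt_1)\dd t.
\end{equation}
The second inequality holds because the unit cubes $\prod_{i=1}^{\ell}(k_i,k_i+1)$ are disjoint and lie in $nT$, and $f(x_1)=v^*_{k_1}$ on each of them.

As $f$ is non-increasing, we also have
\begin{equation}\label{eq:dilation}
  \sum_{n=1}^{\infty}f(nt_1)^p\le\int_0^\infty f(yt_1)^p\dd y=\frac{\|v\|_p^p}{t_1}.
\end{equation}
Now \eqref{eq:cubes}, Minkowski's inequality, and \eqref{eq:dilation} yield
\[
  \biggl(\sum_{n=\ell}^{\infty}\frac{|u_n|^p}{n^{\ell p}}\biggr)^{1/p}
  \le\int_T\biggl(\sum_{n=1}^{\infty}f(nt_1)^p\biggr)^{1/p}\dd t
  \le\|v\|_p\int_T t_1^{-1/p}\dd t
  =\frac{\|v\|_p}{(1-1/p)_\ell},
\]
where the last integral is evaluated by integrating in $t_1,t_2,\dots,t_\ell$ in turn. This is \eqref{eq:birman}.
\end{proof}

\begin{rem}
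For $\varphi\in C_0^\infty(0,\infty)$, the counterpart of \eqref{eq:cubes} is the identity
$\varphi(x)=x^\ell\int_T\varphi^{(\ell)}(xt_1)\dd t$. Minkowski's inequality in $L^p(0,\infty)$ then gives the continuous $p$-Birman inequality, with the same integral $\int_Tt_1^{-1/p}\dd t$. This explains why the discrete and continuous constants agree.
\end{rem}

\subsection{Proof of the weighted \texorpdfstring{$p$}{p}-Hardy inequality}\label{subsec:copson}

Inequality \eqref{eq:copson} can be deduced from a bound for weighted means due to Gao \cite{Gao} and Bennett \cite{Ben}. We prove it directly, by adapting Elliott's proof of \eqref{eq:hardy}, for which see \cite[Theorem~326]{HLP}.

\begin{proof}[Proof of inequality \eqref{eq:copson}]
Put $s:=1-\alpha/p>1$, $a_n:=|u_n|/(n+1)^s$ for $n\ge0$, and $b_n:=n^{1-s}|\grad u_n|$ for $n\ge1$. The claim is that $\|b\|_p\ge(s-1/p)\|a\|_p$. By the triangle inequality and Bernoulli's inequality,
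\[
  b_n\ge n(1+1/n)^sa_n-na_{n-1}\ge sa_n+n(a_n-a_{n-1}).
\]
Convexity gives $pa_n^{p-1}(a_n-a_{n-1})\ge a_n^p-a_{n-1}^p$. Therefore, by H\"older's inequality and summation by parts,
\[
  \|b\|_p\|a\|_p^{p-1}\ge\sum_{n=1}^{\infty}b_na_n^{p-1}
  \ge s\|a\|_p^p+\frac1p\sum_{n=1}^{\infty}n(a_n^p-a_{n-1}^p)
  =\Bigl(s-\frac1p\Bigr)\|a\|_p^p.\qedhere
\]
\end{proof}

\section{Optimality}

As in \cite{SW1}, we test the inequalities on truncated powers. We do so on the integers, where neither a continuum limit nor a smooth cut-off at the origin is needed. Fix a smooth function $\chi\colon\R\to\R$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Optimality of the \texorpdfstring{$p$}{p}-Birman constant}\label{subsec:opt}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:birman}]
Let $\varphi(x):=x^{\ell-1/p}\chi(x)$ for $x>0$. The function $|\varphi^{(\ell)}(x)|^p$ equals $B_p^{(\ell)}/x$ on $(0,1]$ and is bounded on $[1,\infty)$. So there is a constant $M$ with
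\begin{equation}\label{eq:phi}
  |\varphi^{(\ell)}(x)|^p\le\frac{B_p^{(\ell)}}{x}+M,\qquad x>0.
\end{equation}
For an integer $N\ge2\ell$, define $u\in C_0(\N_0)$ by $u_n:=0$ for $n<\ell$ and
\[
  u_n:=n^{\ell-1/p}\chi(n/N)=N^{\ell-1/p}\varphi(n/N)\qquad\text{for }n\ge\ell.
\]
If $n\ge2\ell$, then the mean value theorem, applied $\ell$ times, gives $\grad^\ell u_n=N^{-1/p}\varphi^{(\ell)}(\xi/N)$ for some $\xi\in(n-\ell,n)$. By \eqref{eq:phi},
\[
  |\grad^\ell u_n|^p\le\frac{B_p^{(\ell)}}{n-\ell}+\frac MN,\qquad n\ge2\ell.
\]
Moreover, $\grad^\ell u_n$ is independent of $N$ for $\ell\le n<2\ell$ and vanishes for $n>3N$. Thus, as $N\to\infty$,
\[
  \sum_{n=\ell}^{\infty}|\grad^\ell u_n|^p\le B_p^{(\ell)}\log N+\bigO(1),
  \qquad
  \sum_{n=\ell}^{\infty}\frac{|u_n|^p}{n^{\ell p}}\ge\sum_{n=\ell}^{N}\frac1n=\log N+\bigO(1).
\]
Hence \eqref{eq:birman} fails with any larger constant, and Theorem~\ref{thm:birman} is proved.
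\end{proof}

\subsection{Optimality of the Copson constant}\label{subsec:opt_copson}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:copson}]
With $s=1-\alpha/p$, take $\varphi(x):=x^{s-1/p}\chi(x)$ and $u_n:=N^{s-1/p}\varphi(n/N)$. As in \eqref{eq:phi}, there is a constant $M$ with $x^\alpha|\varphi'(x)|^p\le C_p(\alpha)/x+M$ for $x>0$. For $n\ge2$, the mean value theorem and $\alpha<0$ give, with some $\xi\in(n-1,n)$,
\[
  n^\alpha|\grad u_n|^p\le\frac1N\,(\xi/N)^{\alpha}\,|\varphi'(\xi/N)|^p
  \le\frac{C_p(\alpha)}{n-1}+\frac MN.
\]
Also $\grad u_1=1$, and $\grad u_n=0$ for $n>2N$. So the left-hand side of \eqref{eq:copson} is at most $C_p(\alpha)\log N+\bigO(1)$, while the sum on the right is at least $\sum_{n=1}^Nn^{sp-1}(n+1)^{-sp}=\log N+\bigO(1)$.
\end{proof}

\subsection{Remarks on larger weights}\label{subsec:weights}

Although the constant in \eqref{eq:birman} is sharp, the weight can be increased pointwise. In the notation of Section~\ref{subsec:birman}, the quotients $u_n/\binom n\ell$ are the Ces\`aro means of order $\ell$ of $v$. Knopp's inequality \cite{Knopp,Hardy} bounds their $\ell^p$-norm by $\ell!\,\|v\|_p/(1-1/p)_\ell$, which is \eqref{eq:birman} with $n^\ell$ replaced by $n(n-1)\cdots(n-\ell+1)$. Weights that admit no pointwise improvement at all are constructed in \cite{SW2}. These refinements go beyond Theorem~\ref{thm:birman}, and the argument of Section~\ref{subsec:birman} neither uses nor recovers them.

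\end{document}
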